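\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Sol}{\mathcal S}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\title{Generic Uniqueness and Optimal Stability Exponents\\
for Singular Moser-Trudinger Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

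\begin{document}
\maketitle

\begin{abstract}
We study the maximizers of $\int_\Omega|x|^{-2\beta}e^{\alpha v^2}\,dx$ on
the unit ball of $H_0^1(\Omega)$ over the whole range
$0<\alpha\le4\pi(1-\beta)$. For an open and dense set of smooth planar
domains, the critical maximizer is unique up to sign, and the maximizers
are nondegenerate at all exponents simultaneously. Quadratic stability
therefore holds up to and including the critical exponent. Uniqueness can
fail only at finitely many subcritical exponents, and the distance to them
determines the order of the sharp stability constant. Neither the
exceptional domains nor the exceptional exponents can be dispensed with.
In particular, every positive even integer is the optimal stability
exponent for some domain and some $\alpha$. The main tool is a
high-frequency expansion of the second variation with respect to the
domain, which detects the Lagrange multiplier.
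\end{abstract}

\section{Introduction and main results}

Fix $\beta\in[0,1)$, and put $K(x)=|x|^{-2\beta}$ and
$\alpha_*=4\pi(1-\beta)$. Let $\D$ be the set of bounded connected
$C^\infty$ domains in $\R^2$ that contain the origin. For $\beta=0$ the
last requirement is dropped. Domains near $\Omega$ are described by normal
graphs over $\partial\Omega$, and the $C^\infty$ topology on these graphs
makes $\D$ a Baire space. We use the Dirichlet inner product
$\ip uv=\int\nabla u\cdot\nabla v\,dx$ and its norm. For
$0<\alpha\le\alpha_*$ let
\[
 J_\alpha(v)=\int_\Omega Ke^{\alpha v^2}\,dx,\qquad
 S_\alpha=\sup_{v\in H_0^1(\Omega),\ \norm v\le1}J_\alpha(v),
\]
and let $\M_\alpha$ be the set of maximizers. A stability estimate with
exponent $p$ is an inequality
\begin{equation}\label{eq:stab}
 S_\alpha-J_\alpha(v)\ge C\dist(v,\M_\alpha)^p,\qquad\norm v\le1,
\end{equation}
with $C>0$. We write $C_\alpha\ge0$ for the best constant when $p=2$.

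The substitution $u=\sqrt\alpha\,v$ turns the problem into the maximization
of $\Phi$ on $\{E\le\alpha\}$, where
\[
 E(u)=\norm u^2,\qquad \Phi(u)=\int_\Omega K(e^{u^2}-1)\,dx.
\]
We call these rescaled functions maximizers as well. They have energy
$\alpha$ and one sign, and the positive ones solve
\begin{equation}\label{eq:EL}
 -\Delta u=\lambda Kf(u),\quad u>0\ \text{ in }\Omega,\qquad
 u=0\ \text{ on }\partial\Omega,\qquad f(u)=ue^{u^2}.
\end{equation}
Let $\Sol(\Omega)$ be the set of all solutions $(\lambda,u)$ of
\eqref{eq:EL}, and put $L=-\Delta-\lambda Kf'(u)$. A solution is
\emph{nondegenerate} if the system
\begin{equation}\label{eq:kernel}
 Lh=cKf(u),\qquad \ip uh=0,\qquad (c,h)\in\R\times H_0^1(\Omega),
\end{equation}
has only the zero solution. At a maximizer the quadratic form $Q$ of $L$ is
nonnegative on $u^\perp$, and nondegeneracy means that it is coercive there.

Finiteness of $S_\alpha$ is due to Trudinger and Moser \cite{Tr,Mo} for
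$\beta=0$, and to Adimurthi--Sandeep \cite{AS} for $\beta>0$. Critical
maximizers exist by the work of Carleson--Chang \cite{CC}, Flucher
\cite{Fl} and Csat\'o--Roy \cite{CR}. Their uniqueness has been established
in radial settings. Li--Sun \cite{LS} proved it on the disk with computer
assistance, confirming the planar case of a conjecture in \cite{AKG}, and
Cassani--Zhang--Zhu \cite{CZZ} treated the whole plane. For power
nonlinearities there are uniqueness theorems on convex domains, by Lin
\cite{Lin} and more recently in \cite{BCDT,CLPZZ}. They use a homogeneity
which \eqref{eq:EL} lacks.

Quadratic stability estimates originate with Bianchi--Egnell \cite{BE}. At
degenerate maximizers, analytic reduction still gives some finite exponent
\cite{ENS}, and exponent four is optimal in examples of Frank \cite{Fr} and
Frank--Peteranderl \cite{FP}.

Two papers address the present problem on general domains.
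Andrade--de~Oliveira--do~\'O--Macedo--Ratzkin \cite{An} consider $\beta=0$.
They obtain quadratic stability for small $\alpha$, and their Theorem~2
states nondegeneracy for an open dense set of pairs $(\alpha,\Omega)$ with
$\alpha<4\pi$. Guo--Liu \cite{GL}, whose paper is our starting point, prove
uniqueness and compute the asymptotics of $C_\alpha$ for small $\alpha$.
For the other exponents they obtain \eqref{eq:stab} with an unspecified
finite $p$. These results leave open whether the critical maximizer is
unique on a typical domain, whether $p=2$ is then admissible, and how large
$p$ can be. We answer these three questions.

\begin{theorem}\label{thm:main}
There is an open and dense set $\G\subset\D$ such that each $\Omega\in\G$
has a finite, possibly empty, set $\Sigma\subset(0,\alpha_*)$ with the
following properties.
\begin{enumerate}
\item For every $0<\alpha\le\alpha_*$, the set $\M_\alpha$ is finite, all
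maximizers are nondegenerate, and \eqref{eq:stab} holds with $p=2$.
\item For $\alpha\notin\Sigma$, and in particular for $\alpha=\alpha_*$,
\[
 \M_\alpha=\{v_\alpha,-v_\alpha\},\qquad v_\alpha>0,
\]
and $v_\alpha$ and $S_\alpha$ depend real analytically on $\alpha$. At each
point of $\Sigma$ there are at least two positive maximizers, and
$\alpha\mapsto S_\alpha$ is not differentiable.
\item There is $c>0$ such that, with $d(\alpha)=\min\{1,\dist(\alpha,\Sigma)\}$,
\[
 c\,\alpha\,d(\alpha)\le C_\alpha\le c^{-1}\alpha\,d(\alpha),
 \qquad\alpha\in(0,\alpha_*]\setminus\Sigma.
\]
\end{enumerate}
\end{theorem}

Since the domains with positively curved boundary form an open set, the
theorem applies in particular to a generic such convex domain.
Nondegeneracy comes from a statement about all positive solutions, with no
bound on their energy.

\begin{theorem}\label{thm:curve}
For $\Omega$ in a residual subset of $\D$, the set $\Sol(\Omega)$ is a
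one-dimensional real analytic manifold on which $E$ is a Morse function.
The degenerate solutions are exactly the critical points of this function.
Every positive local maximizer of $\Phi$ on a sphere $\{E=\alpha\}$, for
any $\alpha>0$, is nondegenerate.
\end{theorem}

The last theorem shows that the exceptions in Theorem~\ref{thm:main} occur,
and that the finite exponent in \cite{GL} has no universal bound.

\begin{theorem}\label{thm:examples}
Let $\beta=0$.
\begin{enumerate}
\item For every integer $k\ge1$ there are $\alpha\in(0,4\pi)$ and a domain
with real analytic boundary such that the positive maximizer is unique and
\eqref{eq:stab} holds if and only if $p\ge2k$.
\item There is a nonempty open set of simply connected domains, each of
which has two positive maximizers for some $\alpha\in(0,4\pi)$.
\item On every sufficiently thin annulus, $\M_{4\pi}$ is infinite.
\end{enumerate}
\end{theorem}

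We do not decide whether a particular domain belongs to $\G$, or whether
every convex domain does. The examples in Theorem~\ref{thm:examples}(i)
are doubly connected and have small $\alpha$.

The proof begins with transversality in the manner of Uhlenbeck \cite{Uh}
and Saut--Temam \cite{ST}. This is not enough, for two reasons. Degenerate
solutions do persist under perturbation, at turning points of the energy
such as the one on the disk \cite{MM}. Also, two maximizers with different
multipliers solve different equations, so unique continuation does not
separate their boundary data. In both situations we pass to the second
variation of the domain and test it on rapidly oscillating perturbations,
an idea used systematically by Henry \cite{He}. The leading terms cancel,
but the terms of orders $-1$ and $-3$ contain $\lambda$ and $\lambda^2$,
and they cannot both vanish.

Section~\ref{sec:prelim} establishes compactness and the high-frequency
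expansion. Section~\ref{sec:generic} proves Theorems~\ref{thm:curve}
and~\ref{thm:main}, and Section~\ref{sec:examples} proves
Theorem~\ref{thm:examples}.

\section{Compactness and variations of the domain}\label{sec:prelim}

\subsection{Positive solutions and compactness of maximizers}

Fix $r>1$ with $\beta r<1$, and let
$Y=W^{2,r}(\Omega)\cap W_0^{1,r}(\Omega)$, which embeds in
$C(\overline\Omega)\cap H_0^1(\Omega)$. Since $e^{u^2}$ lies in every $L^s$
for each fixed $u\in H_0^1(\Omega)$, solutions of \eqref{eq:EL} belong to
$Y$. They are smooth on $\overline\Omega\setminus\{0\}$, and
\[
 q=-\partial_\nu u>0\qquad\text{on }\partial\Omega
\]
by Hopf's lemma. Testing with the positive first eigenfunction gives
$0<\lambda<\mu_1$, where $\mu_1$ is the first Dirichlet eigenvalue for the
weight $K$. We also use that $\Phi$ is real analytic in an
$H_0^1$-neighborhood of each bounded function; see the proof of
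\cite[Lemma~4.3]{GL}.

Let $X$ be a smooth vector field, small in $C^2$ and supported in a fixed
collar of $\partial\Omega$ on which $K$ is analytic. Put
$\Omega_X=(\mathrm{Id}+X)(\Omega)$. Pulled back to $\Omega$, the equation on
$\Omega_X$ reads
\[
 \mathcal F(X,\lambda,u)=-\operatorname{div}(A_X\nabla u)-\lambda K_Xf(u)=0,
\]
and $\mathcal F$ is real analytic from an open subset of
$C^2\times\R\times Y$ into $L^r(\Omega)$. The operator $L=D_u\mathcal F$ is
Fredholm of index zero, and its range is the annihilator of its kernel.
Zeros of $\mathcal F$ close to a positive solution are positive, by $C^1$
convergence near the boundary. Nondegeneracy says that the derivative of
$(\mathcal F,E)$ in $(\lambda,u)$ is invertible. A nondegenerate solution
therefore has a locally unique continuation, which is analytic in $X$ and
in the energy.

For $V\in C^\infty(\partial\Omega)$ let $X_V$ be an extension of $V\nu$ to
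the collar. Given $V_1,\dots,V_N$ and a small $t\in\R^N$, we write
$\Omega_t=\Omega_X$ with $X=\sum_it_iX_{V_i}$.

Let $m(\Omega,\alpha)=S_\alpha-\int_\Omega K\,dx$ be the maximum of $\Phi$.
We need the following facts about the critical exponent, proved in
\cite{Fl} for $\beta=0$ and in
\cite[Proposition~7 and Theorems~6, 15, 16, 21]{CR} for $\beta>0$. Let
$r_\Omega$ be the harmonic radius, so that the Green function is
$-\frac1{2\pi}\log(|x-y|/r_\Omega(y))+o(1)$ as $x\to y$. For suitable
constants $c_\beta$, put $\mathfrak c(\Omega)=c_0\max r_\Omega^2$ if
$\beta=0$, and $\mathfrak c(\Omega)=c_\beta r_\Omega(0)^{2-2\beta}$ if
$\beta>0$. Then
\begin{equation}\label{eq:gap}
 \limsup_j\Phi(u_j)\le\mathfrak c(\Omega)<m(\Omega,\alpha_*)
 \qquad\text{whenever }E(u_j)\le\alpha_*,\ u_j\rightharpoonup0.
\end{equation}
If $\Omega^\delta$ is the $\delta$-neighborhood of $\Omega$, the maximum
principle for Green functions shows that
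$\mathfrak c(\Omega^\delta)\to\mathfrak c(\Omega)$ as $\delta\downarrow0$.

\begin{lemma}\label{lem:compact}
Let $\Omega\in\D$.
\begin{enumerate}
\item Let $X_j\to0$ in $C^2$, and let $\alpha_j\to\alpha$ in
$(0,\alpha_*]$. Suppose that $u_j\in H_0^1(\Omega_{X_j})$ satisfy
$E(u_j)\le\alpha_j$ and $m(\Omega_{X_j},\alpha_j)-\Phi(u_j)\to0$. Then a
subsequence converges in $H^1(\R^2)$ to a maximizer for $(\Omega,\alpha)$.
If the $u_j$ are positive maximizers, their multipliers converge and their
pullbacks converge in $Y$.
\item There is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$ and all
domains near $\Omega$, the positive maximizer is unique and nondegenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend all functions by zero, and assume $u_j\to u$ weakly and almost
everywhere. Then $u\in H_0^1(\Omega)$. Testing with functions in
$C_c^\infty(\Omega)$ gives $\liminf\Phi(u_j)\ge m(\Omega,\alpha)$. If
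$\alpha=\alpha_*$, then $u\ne0$. Indeed, otherwise \eqref{eq:gap} on
$\Omega^\delta$ would give
$m(\Omega,\alpha_*)\le\mathfrak c(\Omega^\delta)$ for all small $\delta$,
contradicting \eqref{eq:gap} on $\Omega$. In every case we can thus choose
$\chi\in C_c^\infty(\Omega)$ so close to $u$ that
\[
 \limsup_j\norm{u_j-\chi}^2\le\alpha-\norm u^2+\norm{u-\chi}^2<\alpha_*.
\]
For any $\eta>0$ we have $u_j^2\le(1+\eta)(u_j-\chi)^2+C_\eta\chi^2$. The
singular Moser-Trudinger inequality on a large disk then bounds
$e^{u_j^2}$ in $L^s(K\,dx)$ for some $s>1$. By Vitali's theorem,
$\Phi(u_j)\to\Phi(u)$. Hence $u$ is a maximizer, $E(u)=\alpha$, and the
convergence is strong. Taking $\chi$ closer to $u$ now bounds $e^{u_j^2}$
in every $L^s$. For positive maximizers it follows that
$\lambda_j=\alpha_j/\int Ku_jf(u_j)\,dx$ converges and that $Kf(u_j)$
converges in $L^r$. Elliptic estimates complete the proof of (i).

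For (ii), we repeat the argument of \cite[Theorem~1.1]{GL} with the domain
as a parameter. The function $v=u/\sqrt\alpha$ solves
$-\Delta v=\lambda Kve^{\alpha v^2}$ and $\norm v=1$. At $\alpha=0$ this
system is solved by $\mu_1$ and the normalized positive eigenfunction
$\phi$. Its derivative in $(\lambda,v)$ is invertible there, because
$\mu_1$ is simple. Moreover,
$\alpha^{-1}\Phi(\sqrt\alpha\,v)=\int Kv^2\,dx+O(\alpha)$ uniformly for
$\norm v\le1$. As in (i), normalized positive maximizers therefore tend to
$\phi$ in $Y$ when $(X,\alpha)\to0$. The implicit function theorem gives
the assertion.
\end{proof}

\subsection{Boundary flux and a high-frequency expansion}

We denote arclength on $\partial\Omega$ by $d\ell$, and the curvature by
$\kappa$. Consider first a single perturbation $V$, with $X=X_V$. At a
solution $(\lambda,u)$, the derivatives at $t=0$ of the pulled-back
functionals and equation, with $u$ held fixed, satisfy
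\begin{align}
 \partial_tE-\lambda\,\partial_t\Phi&=-\int_{\partial\Omega}Vq^2\,d\ell,
 \label{eq:hadamard}\\
 \int_\Omega h\,\partial_t\mathcal F\,dx
 &=\int_{\partial\Omega}Vq\,\partial_\nu h\,d\ell,\qquad h\in\ker L.
 \label{eq:mixed}
\end{align}
To see this, extend $u$ smoothly across $\partial\Omega$. The derivative of
$E-\lambda\Phi$, evaluated at this extension on $\Omega_t$, is
$\int Vq^2\,d\ell$. It also equals the left side of \eqref{eq:hadamard}
plus $2\int\partial_\nu u\,X\cdot\nabla u\,d\ell=2\int Vq^2\,d\ell$. This
proves \eqref{eq:hadamard}. The same change of variables gives
$\partial_t\mathcal F=-L(X\cdot\nabla u)$, and Green's formula yields
\eqref{eq:mixed}.

Along the continuation of a nondegenerate solution with energy $\alpha$,
equations \eqref{eq:EL} and \eqref{eq:hadamard} give
\begin{equation}\label{eq:value}
 \frac{\partial\Phi}{\partial\alpha}=\frac1\lambda,\qquad
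 \frac{\partial\Phi}{\partial t}=\frac1\lambda\int_{\partial\Omega}Vq^2\,d\ell.
\end{equation}

If $L$ is invertible, we may instead continue the solution as an analytic
function of $(\lambda,t)$. Let $I(\lambda,t)$ be the value of
$\frac12(E-\lambda\Phi)$ on this branch. Then
\begin{equation}\label{eq:action}
 \partial_\lambda I=-\tfrac12\Phi,\qquad
 \partial_\lambda E=\lambda\,\partial_\lambda\Phi=-2\lambda\,\partial_\lambda^2I,
 \qquad \partial_tI=-\tfrac12\int_{\partial\Omega}Vq^2\,d\ell.
\end{equation}
The shape derivatives in \eqref{eq:value} and \eqref{eq:action} keep their
form for $t\ne0$, with $q$ pulled back to $\partial\Omega$ and $V$ replaced
by a function that depends only on $t$ and the vector fields.

Let $\N$ be the Dirichlet-to-Neumann map of $L$, so that
$\N\varphi=\partial_\nu\psi$ when $L\psi=0$ and
$\psi|_{\partial\Omega}=\varphi$. The Eulerian derivative of the solution
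at fixed $\lambda$ is annihilated by $L$ and has boundary value $qV$. Since
$\partial_\nu^2u=\kappa q$ on $\partial\Omega$, we obtain
\begin{equation}\label{eq:flux}
 \partial_t(q^2)=-2q\,\N(qV)-2\kappa q^2V\qquad\text{at }t=0.
\end{equation}

Let $\Gamma$ be the outer component of $\partial\Omega$, and let
$\T=\R/2\pi\mathbb Z$. The Riemann map onto the interior of $\Gamma$,
composed with $e^{iz}$, gives conformal coordinates $z=s+iy$ on a collar of
$\Gamma$, where $s\in\T$ and $0\le y<\delta$. They are smooth up to
$\Gamma=\{y=0\}$. If $\sigma=|dx/dz|$, then
\[
 \sigma^2L=-\Delta_z-W,\qquad W=\lambda\rho f'(u),\qquad\rho=\sigma^2K>0.
\]
We write $\Delta_z=4\partial_z\partial_{\bar z}$, with the usual Wirtinger
derivatives. Since $f'(u)=1+3u^2+O(u^4)$ and $u=\sigma qy+O(y^2)$, on
$\Gamma$ we have
\begin{equation}\label{eq:jets}
 W=\lambda\rho,\qquad W_z=\lambda\rho_z,\qquad
 W_{zz}=\lambda\bigl(\rho_{zz}-\tfrac32\rho\sigma^2q^2\bigr).
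\end{equation}
Let $e_n$ equal $e^{ins}$ on $\Gamma$ and zero on the rest of
$\partial\Omega$. The next lemma gives the first terms of the symbol of
$\N$; compare Lee--Uhlmann \cite{LU}.

\begin{lemma}\label{lem:symbol}
Suppose that $L$ is invertible, and let $a\in C^\infty(\Gamma)$. As
$n\to+\infty$, uniformly on $\Gamma$,
\begin{equation}\label{eq:symbol}
\begin{aligned}
 \sigma e^{-ins}\N(ae_n)
 &=na-ia_s-\frac{Wa}{2n}-\frac{i(W_za+Wa_s)}{2n^2}\\
 &\quad+\frac{W_{zz}a+2W_za_s+Wa_{ss}}{2n^3}-\frac{W^2a}{8n^3}+O(n^{-4}).
\end{aligned}
\end{equation}
If $a$ depends smoothly on $\lambda$, the expansion may be differentiated
in $\lambda$ along the branch.
\end{lemma}
\begin{proof}
We have $(\Delta_z+W)(e^{inz}A)=e^{inz}(4inA_{\bar z}+Z)$, where
$Z=(\Delta_z+W)A$. Take $A=\sum_{j=0}^4n^{-j}A_j$, with $A_0=a$ and $A_j=0$
on $\Gamma$ for $j\ge1$. Require that
\[
 4i\,\partial_{\bar z}A_j+(\Delta_z+W)A_{j-1}=0,\qquad A_{-1}=0,
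\]
to a sufficiently high order at $y=0$. These equations determine
successively the Taylor coefficients in $y$, so each $A_j$ can be chosen
polynomial in $y$. Multiply $e^{inz}A$ by a cutoff equal to one near
$\Gamma$. Since $y^Ne^{-ny}\le C_Nn^{-N}$, the result solves $L\psi=0$ up
to an error that is $O(n^{-4})$ in $L^\infty$. Correcting it by means of
$L^{-1}$ changes the normal derivative by $O(n^{-4})$. All these estimates
persist after differentiation in $\lambda$.

It remains to compute $-\partial_y(e^{inz}A)=e^{inz}(nA-A_y)$ on $\Gamma$.
In the sense of formal expansions, $A_{\bar z}=iZ/(4n)$. Hence
\[
 A_y=iA_s+\frac Z{2n},\qquad A_z=A_s-\frac{iZ}{4n},\qquad Z=WA+\frac inZ_z.
\]
The last identity gives
$Z=WA+\frac in(WA)_z-n^{-2}(WA)_{zz}+O(n^{-3})$. On $\Gamma$ we have
$A_z=a_s-iWa/(4n)+O(n^{-2})$ and $A_{zz}=a_{ss}+O(n^{-1})$. Substitution
proves \eqref{eq:symbol}.
\end{proof}

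The following proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
\leavevmode
\begin{enumerate}
\item Let $(\lambda_0,u)\in\Sol(\Omega)$, with $L$ invertible. There are
$V_1,\dots,V_N$ such that, at $(\lambda_0,0)$, the function
$g=\partial_\lambda^2I$ satisfies
\[
 \nabla_tg\ne0\qquad\text{or}\qquad\operatorname{rank}D_t^2g\ge2.
\]
\item Let $(\lambda_1,u_1)$ and $(\lambda_2,u_2)$ be distinct nondegenerate
solutions with the same energy $\alpha$ and with invertible linearizations.
Let $\Phi_1(t)$ and $\Phi_2(t)$ be the values of $\Phi$ on their
continuations with energy $\alpha$. For a suitable $V$, the function
$\Phi_1-\Phi_2$ is not constant.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Primes denote derivatives in $\lambda$ at $\lambda_0$. By
\eqref{eq:action},
\[
 \partial_{t_j}g=-\tfrac12\int_{\partial\Omega}V_j\,(q^2)''\,d\ell.
\]
We may therefore assume that $(q^2)''\equiv0$. When this formula is
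differentiated in $t_i$, only the derivative falling on $q^2$ survives at
$t=0$. Thus \eqref{eq:flux} gives
\[
 \partial_{t_i}\partial_{t_j}g=\int_{\partial\Omega}V_j\,BV_i\,d\ell,
 \qquad BV=\bigl(q\,\N(qV)\bigr)''.
\]
Suppose that all these Hessians have rank at most one. Then the symmetric
operator $B$ has the form $BV=\pm b\int bV\,d\ell$ with $b$ smooth. In
particular, $Be_n$ decays faster than every power of $n$.

Apply Lemma~\ref{lem:symbol} with $a=q$, multiply by $q$, and differentiate
twice in $\lambda$. Every coefficient of the resulting expansion must
vanish. By \eqref{eq:jets}, the coefficient of $n^{-1}$ is
\[
 -\tfrac12\rho\,(\lambda q^2)''=-\rho\,(q^2)'.
\]
Hence $(q^2)'=(q^2)''=0$ on $\Gamma$. As $q>0$, it follows that $q'=q''=0$
there. Again by \eqref{eq:jets}, the expression
$q(W_{zz}q+2W_zq_s+Wq_{ss})$ is $\lambda$ times a function whose first two
$\lambda$-derivatives vanish at $\lambda_0$. Its second derivative is
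therefore zero, and the coefficient of $n^{-3}$ equals
\[
 -\tfrac18\rho^2(\lambda^2q^2)''=-\tfrac14\rho^2q^2\ne0.
\]
This is a contradiction.

(ii) Suppose that $\Phi_1-\Phi_2$ is constant for every $V$. By
\eqref{eq:value}, $q_1^2/\lambda_1=q_2^2/\lambda_2$ on $\partial\Omega$.
Call this function $a^2$, with $a>0$. If $\lambda_1=\lambda_2$, then
$u_1-u_2$ has zero Cauchy data and solves a linear equation whose potential
is locally bounded away from the origin. Unique continuation gives
$u_1=u_2$. Hence $\lambda_1\ne\lambda_2$.

Since $E=2I-2\lambda\partial_\lambda I$ and $\partial_\lambda E\ne0$,
formula \eqref{eq:action} shows that the multipliers along the
continuations satisfy $\partial_t\lambda_i=\int b_iV\,d\ell$ with $b_i$
smooth. Differentiate \eqref{eq:value} once more and use \eqref{eq:flux}.
The geometric terms cancel in the difference, and we find that the Hessian
of $\Phi_1-\Phi_2$ is represented by
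\[
 V\longmapsto-2a\,(\N_1-\N_2)(aV)+TV,
\]
where $T$ is a finite-rank operator with smooth kernel. This Hessian is
symmetric and vanishes on the diagonal, so it is zero. Thus
$(\N_1-\N_2)(ae_n)$ decays faster than every power of $n$. But
Lemma~\ref{lem:symbol} and \eqref{eq:jets} give
\[
 \sigma e^{-ins}(\N_1-\N_2)(ae_n)
 =-\frac{(\lambda_1-\lambda_2)\rho a}{2n}+O(n^{-2}),
\]
which is again a contradiction.
\end{proof}

\section{Generic nondegeneracy, uniqueness and the sharp constant}
\label{sec:generic}

\subsection{The energy along the solution curve}

Call a solution \emph{regular} if no nonzero $h\in\ker L$ is orthogonal to
$u$. Since $\ip uh=\lambda\int Kf(u)h\,dx$, this means that
\[
 (c,h)\longmapsto Lh-cKf(u)
\]
maps $\R\times Y$ onto $L^r$. Near a regular solution, $\Sol(\Omega)$ is an
analytic curve whose tangent line is the kernel of this map. By
\eqref{eq:kernel}, the solution is degenerate exactly when it is a critical
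point of $E$ on the curve. In that case $L$ is invertible, because a
nonzero $h\in\ker L$ would give a tangent vector $(0,h)$ with $\ip uh=0$.
The curve is then parametrized by $\lambda$. We call a degenerate regular
solution a \emph{cusp} if also $\partial_\lambda^2E=0$. By
\eqref{eq:action}, cusps are characterized by $g=\partial_\lambda g=0$,
where $g=\partial_\lambda^2I$.

\begin{lemma}\label{lem:cusp}
Let $u$ be a regular solution that locally maximizes $\Phi$ on
$\{E=\alpha\}$. Then $L$ is invertible, and $u$ is either nondegenerate or
a cusp.
\end{lemma}
\begin{proof}
We have $Q\ge0$ on $u^\perp$, while
$Q[u]=-2\lambda\int Ku^3f(u)\,dx<0$. Suppose that $0\ne h\in\ker L$.
Regularity gives $\tau$ with $u+\tau h\perp u$, and then
$Q[u+\tau h]=Q[u]<0$. This is impossible, so $L$ is invertible.

Suppose that $u$ is degenerate, with multiplier $\lambda_0$. Write
$\lambda=\lambda_0+\tau$ and $E(u_\lambda)=\alpha+e\tau^2+O(\tau^3)$. Since
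$\partial_\lambda\Phi=\lambda^{-1}\partial_\lambda E$,
\[
 \Phi(u_\lambda)-\Phi(u)=\frac{E(u_\lambda)-\alpha}{\lambda_0}
 -\frac{2e}{3\lambda_0^2}\tau^3+O(\tau^4).
\]
Let $\widetilde u_\lambda$ be the positive multiple of $u_\lambda$ with
energy $\alpha$. By \eqref{eq:EL},
\[
 \Phi(\widetilde u_\lambda)-\Phi(u_\lambda)
 =-\frac{E(u_\lambda)-\alpha}{\lambda}+O(\tau^4).
\]
Adding these identities gives
$\Phi(\widetilde u_\lambda)-\Phi(u)=e\tau^3/(3\lambda_0^2)+O(\tau^4)$.
Local maximality forces $e=0$.
\end{proof}

For $R\in\mathbb N$, let $\Sol_R(\Omega)$ consist of the solutions with
$R^{-1}\le\norm u_\infty\le R$. By elliptic estimates, if $X_j\to0$ in
$C^2$, every sequence chosen from the sets $\Sol_R(\Omega_{X_j})$ has a
subsequence converging in $\R\times Y$ to an element of $\Sol_R(\Omega)$.
Let $\G_R$ be the set of domains for which all elements of $\Sol_R(\Omega)$
are regular and none is a cusp.

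\begin{proposition}\label{prop:GR}
The set $\G_R$ is open and dense in $\D$.
\end{proposition}
\begin{proof}
Regularity is an open condition on $(X,\lambda,u)$, and so is the condition
of being regular and not a cusp. Openness of $\G_R$ follows from the
compactness just noted. We prove density in two steps.

First we arrange regularity, following \cite{ST}. At a solution, the
obstruction to surjectivity of $D_{\lambda,u}\mathcal F$ is the
finite-dimensional space $\ker L\cap u^\perp$. A nonzero element $h$ of it
has $\partial_\nu h\not\equiv0$, by unique continuation. By
\eqref{eq:mixed}, finitely many perturbations $V_i$ make
$D_{t,\lambda,u}\mathcal F$ surjective at this solution. By compactness, one
finite family does so at every point of $\Sol_R(\Omega)$. Near
$\{0\}\times\Sol_R(\Omega)$, the zero set of $\mathcal F$ is then an
analytic manifold of dimension $N+1$, and it contains $\Sol_R(\Omega_t)$
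for small $t$. By Sard's theorem, almost every $t$ is a regular value of
its projection to $\R^N$. For such small $t$, all elements of
$\Sol_R(\Omega_t)$ are regular.

We may thus assume that all elements of $\Sol_R(\Omega)$ are regular. The
cusps among them form a compact set, on which $L$ is invertible. The
conclusion of Proposition~\ref{prop:key}(i) is an open condition, and it is
preserved when perturbations are added to the family. Hence one finite
family serves for all these cusps. Cover them by finitely many charts in
$(\lambda,t)\in\R^{1+N}$, at every point of which $\nabla_tg\ne0$ or
$\operatorname{rank}D_t^2g\ge2$. For small $t$, every cusp in
$\Sol_R(\Omega_t)$ lies in one of these charts.

In a chart, split the set $\{g=\partial_\lambda g=0\}$ into two parts.
Where $\nabla_tg\ne0$, the set $\{g=0\}$ is a hypersurface, and the points
with $\partial_\lambda g=0$ are the critical points of its projection to
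$\R^N$. Their image has measure zero by Sard's theorem. Where
$\nabla_tg=0$, two components of $\nabla_tg$ have independent
differentials. This part is locally contained in a manifold of dimension
$N-1$, so its projection also has measure zero. Therefore
$\Omega_t\in\G_R$ for almost every small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
The set $\bigcap_R\G_R$ is residual. On a domain in this set, every
solution is regular and there are no cusps. The assertions follow from the
discussion at the start of this section and from Lemma~\ref{lem:cusp}.
\end{proof}

\subsection{Uniqueness and stability}

Let $\G$ be the set of domains satisfying the following three conditions.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item For every $\alpha\in(0,\alpha_*]$, all positive maximizers are
nondegenerate.
\item For every $\alpha\in(0,\alpha_*]$, distinct positive maximizers have
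distinct multipliers.
\item At $\alpha=\alpha_*$ there is only one positive maximizer.
\end{enumerate}

\begin{proposition}\label{prop:G}
The set $\G$ is open and dense in $\D$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:compact}(ii), near any given domain we need only consider
$\alpha\in[\alpha_0,\alpha_*]$. For these exponents,
Lemma~\ref{lem:compact}(i) shows that maximizers on nearby domains
accumulate only at maximizers. A limit of degenerate maximizers is
degenerate, so (G1) is open. Two distinct solutions with the same energy
cannot converge to one nondegenerate solution. Hence (G1)--(G2) together
are open, and so are (G1)--(G3).

For density, fix a domain. By Lemma~\ref{lem:compact}(i), there is $R$ such
that all positive maximizers with $\alpha\ge\alpha_0$ belong to $\Sol_R$,
for every domain in a neighborhood. Proposition~\ref{prop:GR} lets us move
to a nearby $\Omega\in\G_R$. By Lemma~\ref{lem:cusp}, condition (G1) holds
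near $\Omega$, and $L$ is invertible at all positive maximizers with
$\alpha\ge\alpha_0$.

Next consider the pairs of distinct positive maximizers on $\Omega$ that
have a common exponent and a common multiplier. They form a compact set.
Continue such a pair in $(\lambda,t)$, and put $G=I_1-I_2$. By
\eqref{eq:action}, two solutions with the same $\lambda$ have the same
values of $E$ and $\Phi$ exactly when $G=\partial_\lambda G=0$. Unique
continuation gives $q_1\not\equiv q_2$, so \eqref{eq:action} provides a
perturbation with $\partial_tG\ne0$. By compactness, one finite family
gives $\nabla_tG\ne0$ near all these pairs. Sard's theorem, applied to the
projections of the hypersurfaces $\{G=0\}$, shows that $\Omega_t$ satisfies
(G2) for almost every small $t$. We replace $\Omega$ by such a domain.

Finally, nondegeneracy and compactness leave only finitely many positive
maximizers at $\alpha_*$. For small $t$, every positive critical maximizer
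on $\Omega_t$ lies on the continuation of one of them. Apply
Proposition~\ref{prop:key}(ii) to each pair, and collect the resulting
perturbations in one family. Each difference $\Phi_i(t)-\Phi_j(t)$,
$i\ne j$, is then analytic and not identically zero. For almost every small
$t$ the values $\Phi_i(t)$ are all different, and $\Omega_t$ satisfies
(G3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega\in\G$ and $\bar\alpha\in(0,\alpha_*]$. By (G1) and
Lemma~\ref{lem:compact}, there are finitely many positive maximizers
$u^1,\dots,u^N$ at $\bar\alpha$. They have analytic continuations
$u^i(\alpha)$, with values $\Phi_i(\alpha)$. For $\alpha\le\alpha_*$ near
$\bar\alpha$, all positive maximizers are among these continuations, so
\[
 m(\Omega,\alpha)=\max_i\Phi_i(\alpha).
\]
The slopes $\Phi_i'(\bar\alpha)=1/\lambda_i$ are distinct, by
\eqref{eq:value} and (G2). For $\alpha\ne\bar\alpha$ close to $\bar\alpha$,
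exactly one value is therefore maximal, and each other value falls short by
an amount comparable to $|\alpha-\bar\alpha|$.

Let $\Sigma$ be the set of exponents with $N\ge2$. We have shown that it
has no accumulation point in $(0,\alpha_*]$. It does not meet
$(0,\alpha_0]$, and (G3) excludes $\alpha_*$. Thus $\Sigma$ is a finite
subset of $(0,\alpha_*)$, and (ii) follows.

For the stability estimates it suffices to work on the sphere, because the
best quadratic constants on the sphere and on the ball agree
\cite[Lemma~3.5]{GL}. The form $Q$ at $u^i(\alpha)$ is coercive on the
tangent space, uniformly for $\alpha$ near $\bar\alpha$. Taylor's formula
gives $c,\delta>0$ such that
\[
 \Phi_i(\alpha)-\Phi(u)\ge c\norm{u-u^i(\alpha)}^2
 \qquad\text{if }E(u)=\alpha,\ \norm{u-u^i}<\delta.
\]
By Lemma~\ref{lem:compact}(i), the deficit $m(\Omega,\alpha)-\Phi(u)$ has a
uniform positive lower bound outside the $\delta$-balls about the points
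$\pm u^i$. Consequently $C_{\bar\alpha}>0$, which proves (i).

If $N=1$, these estimates bound $C_\alpha$ from below near $\bar\alpha$. If
$N\ge2$, the deficit near each nonmaximal branch is at least
$c|\alpha-\bar\alpha|$, and distances are bounded. Hence
$C_\alpha\ge c|\alpha-\bar\alpha|$. Testing with a nonmaximal branch gives
the reverse inequality, with another constant. Testing with $v=0$ always
gives $C_\alpha\le m(\Omega,\alpha)$. Finally, $C_\alpha/\alpha$ has a
positive limit as $\alpha\downarrow0$, by \cite[Theorem~1.2]{GL}. A finite
covering proves (iii).
\end{proof}

\section{Thin annuli and large stability exponents}\label{sec:examples}

In this section $\beta=0$. We first find an annulus whose positive
maximizers form a single circle, nondegenerate in the normal directions. We
then perturb its boundary so that one flat maximum remains on this circle.

\subsection{A circle of maximizers}

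Let $\gamma=3/(2\pi)$ and fix $M>\pi/\gamma$. Consider the problem
\begin{equation}\label{eq:limit}
 \max\left\{\frac\gamma2\int_\T a^4\,ds-\int_\T a'^2\,ds:\
 a\in H^1(\T),\ \int_\T a^2\,ds=M\right\}.
\end{equation}
We use the following known facts. The nonnegative maximizers are the
translates of one even dnoidal function $a$ of minimal period $2\pi$
\cite[Section~3]{GLT}. It solves $-a''+\omega a=\gamma a^3$. The periodic
kernel of $-\partial_s^2+\omega-3\gamma a^2$ is spanned by $a'$, and
$\int a^2\,ds$ has positive derivative in $\omega$ along the dnoidal family
\cite{Ang}. These two properties imply that
\begin{equation}\label{eq:dn}
 -\eta''+\omega\eta-3\gamma a^2\eta=ca,\quad
 \int_\T a\eta\,ds=\int_\T a'\eta\,ds=0
 \qquad\Longrightarrow\qquad\eta=0.
\end{equation}
All Fourier coefficients of the Jacobi function $\operatorname{dn}$ are
positive, and therefore the same is true of $a^2$.

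Let $A_\eps=\{e^{-\pi\eps}<|x|<1\}$, with polar angle $s$.

\begin{lemma}\label{lem:annulus}
Given $k\ge1$, there are $\eps>0$ and $\alpha\in(0,4\pi)$ with the
following properties. The positive maximizers on $A_\eps$ are the rotations
of one function $u$, which is even in $s$. The kernel of $Q$ on $u^\perp$
is spanned by $\partial_su\ne0$. On the outer circle,
\[
 b_j=\int_\T q(s)^2\cos js\,ds\ne0,\qquad 1\le j\le k.
\]
\end{lemma}
\begin{proof}
Write $x=e^{-\eps y+is}$, with $(s,y)\in\T\times(0,\pi)$. Unlabelled
integrals in $w$ and $h$ below are over this cylinder. Put
$\rho_\eps=e^{-2\eps y}$. Let $(\mu_\eps,\phi_\eps)$ be the first Dirichlet
eigenpair of $-\phi''=\mu\rho_\eps\phi$ on $(0,\pi)$, with $\phi_\eps>0$
and $\int\rho_\eps\phi_\eps^2\,dy=1$. Then $\mu_\eps\to1$ and
$\phi_\eps\to\phi_0=\sqrt{2/\pi}\sin y$, and $\int\phi_0^4\,dy=\gamma$. For
functions vanishing at $y=0$ and $y=\pi$, define the nonnegative form
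\[
 \En_\eps(w)=\eps^{-2}\int(w_y^2-\mu_\eps\rho_\eps w^2)+\int w_s^2.
\]
Suppose that $\En_\eps(w_\eps)+\int w_\eps^2$ is bounded as $\eps\to0$. By
the spectral gap in $y$, a subsequence converges to a function
$\eta(s)\phi_0(y)$, weakly in $H^1$ and strongly in every $L^p$ with
$p<\infty$. Its $y$-derivative converges strongly in $L^2$, and
$\liminf\En_\eps(w_\eps)\ge\int_\T\eta'^2$. Conversely,
$\En_\eps(\eta\phi_\eps)\to\int_\T\eta'^2$.

\emph{Step 1: convergence of maximizers.}
Take $\alpha=\eps\mu_\eps M$ and $u=\eps w$. The constraint $E(u)=\alpha$
becomes
\[
 \mu_\eps\int\rho_\eps w^2+\eps^2\En_\eps(w)=\mu_\eps M.
\]
For $\delta=\norm u\le1/2$ we have, with an absolute constant,
\[
 0\le\int_{A_\eps}\bigl(e^{u^2}-1-u^2-\tfrac12u^4\bigr)\,dx
 \le C\delta^2\int_{A_\eps}u^4\,dx.
\]
This is immediate on $\{|u|\le\delta\}$. The complement has measure at most
$\delta^{-4}\int u^4\,dx$. There the integrand is at most
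$C\delta^6e^{\zeta^2}$ with $\zeta=(|u|-\delta)_+/\delta$, and Moser's
inequality applies to $\zeta$. It follows that
\[
 \eps^{-5}\bigl(\Phi(u)-\eps^3M\bigr)
 =-\mu_\eps^{-1}\En_\eps(w)+\bigl(\tfrac12+O(\eps)\bigr)\int\rho_\eps w^4.
\]
Ladyzhenskaya's inequality, in the form
$\norm w_4^4\le C\norm w_2^2\norm{w_y}_2(\norm w_2+\norm{w_s}_2)$, gives
$\int w^4\le C(1+\En_\eps(w))^{1/2}$. Compare with the admissible multiple
of $a\phi_\eps$. We find that $\En_\eps$ is bounded on maximizers, and that
positive maximizers converge along subsequences to translates of $a\phi_0$.
They solve
\begin{equation}\label{eq:scaled}
 -w_{yy}-\eps^2w_{ss}=\Lambda\rho_\eps we^{\eps^2w^2},
 \qquad\Lambda=\eps^2\lambda<\mu_\eps.
\end{equation}
Since $w$ is bounded in $H^1$, the function $e^{\eps^2w^2}$ is bounded in
each fixed $L^p$ for small $\eps$. Testing \eqref{eq:scaled} with $w$ shows
that $(\mu_\eps-\Lambda)/\eps^2$ is bounded. Passing to the limit
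identifies its limit as $\omega$.

\emph{Step 2: uniqueness and the kernel.}
Suppose that, along a sequence $\eps\to0$, either there are two positive
maximizers $w,\widetilde w$ not related by a rotation, or some positive
maximizer $w$ has a constrained kernel larger than $\R w_s$. In the first
case rotate $w$ so as to minimize $\norm{\widetilde w-w}_2$, and let $h$ be
a multiple of $\widetilde w-w$. In the second case choose $h$ in the kernel
and $L^2$-orthogonal to $w_s$. In both cases we can arrange that
$\norm h_2=1$, $\int hw_s=0$ and $w\to a\phi_0$, and in the first case also
$\widetilde w\to a\phi_0$. Subtracting or linearizing \eqref{eq:scaled},
and using the constraint, we obtain
\[
 \En_\eps(h,\varphi)=\int\rho_\eps(U_\eps h+c_\eps g_\eps)\varphi,
 \qquad\int\rho_\eps\widetilde g_\eps h=0,
\]
for all test functions $\varphi$. Here
$U_\eps\to3a^2\phi_0^2-\omega$ and $g_\eps,\widetilde g_\eps\to a\phi_0$ in
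$L^2$.

Take $\varphi=a\phi_\eps$. Since
$\En_\eps(h,a\phi_\eps)=-\int ha''\phi_\eps$, the numbers $c_\eps$ are
bounded. Taking $\varphi=h$ then gives
\[
 \En_\eps(h)\le C\bigl(1+\norm h_4^2\bigr)
 \le C\bigl(1+\En_\eps(h)\bigr)^{1/2}.
\]
A subsequence of $h$ therefore converges to $\eta\phi_0$ with
$\int_\T\eta^2=1$. Test functions $\varphi=\psi(s)\phi_\eps(y)$ show that
$\eta$ satisfies the hypotheses of \eqref{eq:dn}. This is a contradiction.

For small $\eps$ there is thus a single orbit of positive maximizers. It is
invariant under reflection, so it contains an even function $w$. After a
rotation by $\pi$ if necessary, $w\to a\phi_0$.

\emph{Step 3: the flux.}
On the outer circle, $q=w_y(s,0)$. Multiply \eqref{eq:scaled} by
$(\pi-y)w_y\cos js$ and integrate by parts. The term containing $w_{ss}$ is
$O(\eps^2)$, and we obtain
\[
 \frac\pi2b_j=\frac12\int w_y^2\cos js
 +\Lambda\int\rho_\eps(\pi-y)ww_ye^{\eps^2w^2}\cos js+O(\eps^2).
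\]
The right side tends to $\int_\T a^2\cos js\,ds>0$. Hence
$b_1,\dots,b_k$ are nonzero for small $\eps$, and in particular
$\partial_su\ne0$.
\end{proof}

\subsection{Perturbation of the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(i) Fix the annulus and the exponent given by Lemma~\ref{lem:annulus}. Let
$u_\theta$ be the rotation of $u$ by $\theta\in\T$. Since $b_1\ne0$, these
functions form an embedded circle. Use radial vector fields to replace the
outer boundary by
\[
 |x|=1+\sum_{j=1}^kt_j\cos js,
\]
and call the new domain $\Omega_t$. Let $E_t$ and $\Phi_t$ be the
pulled-back functionals. On the fixed sphere $\{E_0=\alpha\}$ put
\[
 \Psi_t(w)=\Phi_t\bigl(\sqrt{\alpha/E_t(w)}\;w\bigr).
\]
By Lemma~\ref{lem:compact}, for small $t$ all positive maximizers of
$\Psi_t$ lie in a prescribed tubular neighborhood of the circle.

Use coordinates $(\theta,\zeta)$ in this neighborhood, with $\zeta$
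orthogonal to $u_\theta$ and $\partial_\theta u_\theta$. By
Lemma~\ref{lem:annulus}, the Hessian in $\zeta$ is uniformly negative. The
implicit function theorem gives a smooth maximizer $\zeta(\theta,t)$ in
each fiber. Its value $P(\theta,t)$ satisfies
\begin{equation}\label{eq:fiber}
 P(\theta,t)-\Psi_t(\theta,\zeta)\ge c\norm{\zeta-\zeta(\theta,t)}^2.
\end{equation}
The function $P$ is smooth, and it is even in $\theta$ by reflection
symmetry. By \eqref{eq:hadamard},
\[
 P(\theta,t)=\Phi(u)+\frac1\lambda\sum_{j=1}^kt_jb_j\cos j\theta+O(|t|^2).
\]
Hence $P_\delta(\theta,\tau)=\delta^{-1}(P(\theta,\delta\tau)-\Phi(u))$
extends smoothly to $\delta=0$. As all $b_j$ are nonzero, there is $\tau^0$
for which
\[
 P_0(\theta,\tau^0)=\text{const}-(1-\cos\theta)^k.
\]
The linear map $\tau\mapsto(\partial_\theta^{2i}P_0(0,\tau))_{i=1}^{k-1}$
has matrix $\lambda^{-1}b_j(-j^2)^i$, so it is onto by the Vandermonde
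formula. It vanishes at $\tau^0$. For small $\delta>0$, the implicit
function theorem therefore gives $\tau(\delta)\to\tau^0$ such that the
derivatives of $P_\delta(\cdot,\tau(\delta))$ of orders $1,\dots,2k-1$
vanish at $\theta=0$. This function converges to $P_0(\cdot,\tau^0)$ in
$C^{2k}(\T)$. Fix a small $\delta$ and put $t=\delta\tau(\delta)$. Then
\begin{equation}\label{eq:flat}
 c\,|\theta|^{2k}\le P(0,t)-P(\theta,t)\le C|\theta|^{2k},
 \qquad|\theta|\le\pi.
\end{equation}

By \eqref{eq:fiber} and \eqref{eq:flat}, the positive maximizer on
$\Omega_t$ is unique and has coordinates $(0,\zeta(0,t))$. The distance to
it is comparable to $|\theta|+\norm{\zeta-\zeta(\theta,t)}$. Thus
\eqref{eq:stab} holds with $p=2k$ near the two maximizers on the sphere,
and it fails for $p<2k$ along the curve $\zeta=\zeta(\theta,t)$. Elsewhere
on the sphere the deficit is bounded below, by Lemma~\ref{lem:compact}. As
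in \cite{GL}, the estimate extends to the ball by convexity: for
$\norm v=1$ and $0\le\xi\le1$,
\[
 S_\alpha-J_\alpha(\xi v)\ge\xi^2\bigl(S_\alpha-J_\alpha(v)\bigr)
 +(1-\xi^2)\bigl(S_\alpha-J_\alpha(0)\bigr).
\]
Since distances are bounded, it then holds for every $p\ge2k$.

(ii) By \cite[Theorem~1.1]{GL},
\[
 m(\Omega,\alpha)=\frac\alpha{\mu_1}+\frac{\alpha^2}2\int_\Omega\phi^4\,dx
 +O(\alpha^3).
\]
For a rectangle, $\int\phi^4\,dx=9/(4\mu_1^2|\Omega|)$. Rounding the
corners of two rectangles of different shapes, and rescaling, gives smooth
convex domains $\Omega_1,\Omega_2$ with equal $\mu_1$ and different
$\int\phi^4\,dx$. The ratio $m(\Omega_1,\alpha)/m(\Omega_2,\alpha)$ is then
not constant. A dilation of $\Omega_1$ multiplies it by a constant. We may
therefore assume that it lies on opposite sides of one at two exponents
$\alpha_1<\alpha_2<4\pi$. Place the domains with disjoint closures. Since
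$m(\Omega_i,\alpha)/\alpha$ is strictly increasing, every maximizer on
their union is supported in one component.

Join the two domains by a channel that shrinks to a segment, so as to
obtain smooth simply connected domains. For
$\alpha\in[\alpha_1,\alpha_2]$, the subcritical argument in
Lemma~\ref{lem:compact}(i) shows that their maximizers accumulate only at
maximizers on the union. Fix a sufficiently thin channel. On this domain,
and by Lemma~\ref{lem:compact} on all nearby domains, each maximizer with
$\alpha\in[\alpha_1,\alpha_2]$ has more than two thirds of its energy in
one of the sets $\Omega_i$. The index $i$ is different at $\alpha_1$ and
$\alpha_2$. If the positive maximizer were unique throughout this interval,
it would depend continuously on $\alpha$, which is impossible.

(iii) On $A_\eps$ we have $\mu_1=(1+o(1))\eps^{-2}$. A radial function with
energy $4\pi$ satisfies $\norm u_\infty^2=O(\eps)$, and hence
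$\Phi(u)\le(4\pi+o(1))\eps^2$. On the other hand, $A_\eps$ contains a disk
of radius $(1+o(1))\pi\eps/2$, and on the unit disk the critical maximum of
$\Phi$ exceeds $\pi e$ by \cite{CC}. Therefore
\[
 m(A_\eps,4\pi)\ge\bigl(\tfrac14e\pi^3+o(1)\bigr)\eps^2.
\]
Since $e\pi^2>16$, no critical maximizer is radial for small $\eps$. The
rotations of any maximizer then form an infinite set.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKG} Adimurthi, A. Karthik, J. Giacomoni, Uniqueness of positive
solutions of a $n$-Laplace equation in a ball in $\R^n$ with exponential
nonlinearity, J. Differential Equations 260 (2016), 7739--7799.
\bibitem{AS} Adimurthi, K. Sandeep, A singular Moser-Trudinger embedding
and its applications, NoDEA 13 (2007), 585--603.
\bibitem{An} J. H. Andrade, J. F. de Oliveira, J. M. do \'O, A. C. Macedo,
J. Ratzkin, Quantitative stability for the Trudinger--Moser inequality,
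arXiv:2605.03668.
\bibitem{Ang} J. Angulo Pava, Nonlinear stability of periodic traveling
wave solutions to the Schr\"odinger and the modified Korteweg--de Vries
equations, J. Differential Equations 235 (2007), 1--30.
\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy,
Uniqueness of positive solutions of the planar Lane--Emden equation on
bounded convex domains, arXiv:2612.01713.
\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality,
J. Funct. Anal. 100 (1991), 18--24.
\bibitem{CC} L. Carleson, S.-Y. A. Chang, On the existence of an extremal
function for an inequality of J. Moser, Bull. Sci. Math. 110 (1986),
113--127.
\bibitem{CZZ} D. Cassani, X. Zhang, R. Zhu, Uniqueness and nondegeneracy of
extremals for the Trudinger--Moser inequality in the plane,
arXiv:2612.03450.
\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness
of positive solutions of the Lane--Emden equation in smooth convex planar
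domains, arXiv:2611.39692.
\bibitem{CR} G. Csat\'o, P. Roy, Extremal functions for the singular
Moser-Trudinger inequality in 2 dimensions, Calc. Var. Partial Differential
Equations 54 (2015), 2341--2366.
\bibitem{ENS} M. Engelstein, R. Neumayer, L. Spolaor, Quantitative
stability for minimizing Yamabe metrics, Trans. Amer. Math. Soc. Ser. B 9
(2022), 395--414.
\bibitem{Fl} M. Flucher, Extremal functions for the Trudinger-Moser
inequality in 2 dimensions, Comment. Math. Helv. 67 (1992), 471--497.
\bibitem{Fr} R. L. Frank, Degenerate stability of some Sobolev
inequalities, Ann. Inst. H. Poincar\'e C 39 (2022), 1459--1484.
\bibitem{FP} R. L. Frank, J. W. Peteranderl, Degenerate stability of the
Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve,
Calc. Var. Partial Differential Equations 63 (2024).
\bibitem{GL} K. Guo, Y. Liu, Unique positive extremals and sharp stability
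constants for singular Moser-Trudinger inequalities, arXiv:2610.38592.
\bibitem{GLT} S. Gustafson, S. Le Coz, T.-P. Tsai, Stability of periodic
waves of 1D cubic nonlinear Schr\"odinger equations, Appl. Math. Res.
Express 2017, 431--487.
\bibitem{He} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value
Problems of Partial Differential Equations}, Cambridge University Press,
2005.
\bibitem{LU} J. M. Lee, G. Uhlmann, Determining anisotropic real-analytic
conductivities by boundary measurements, Comm. Pure Appl. Math. 42 (1989),
1097--1112.
\bibitem{LS} J. Li, W. Sun, A dual variational principle for the
Moser--Trudinger inequality: existence, uniqueness and stability of
extremals, arXiv:2610.25375.
\bibitem{Lin} C.-S. Lin, Uniqueness of least energy solutions to a
semilinear elliptic equation in $\R^2$, Manuscripta Math. 84 (1994),
13--19.
\bibitem{MM} A. Malchiodi, L. Martinazzi, Critical points of the
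Moser-Trudinger functional on a disk, J. Eur. Math. Soc. 16 (2014),
893--908.
\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger,
Indiana Univ. Math. J. 20 (1971), 1077--1092.
\bibitem{ST} J.-C. Saut, R. Temam, Generic properties of nonlinear boundary
value problems, Comm. Partial Differential Equations 4 (1979), 293--319.
\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some
applications, J. Math. Mech. 17 (1967), 473--483.
\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J.
Math. 98 (1976), 1059--1078.
\end{thebibliography}
\end{document}
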